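\documentclass{article}
\usepackage{amsthm,amsmath,amsfonts}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Equivalence Class Sorting Revisited:
Lower Bounds from a Single Swap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the lower bounds of Devanny, Goodrich, and Jetviroj
for classifying $n$ elements by pairwise equivalence tests. Sorting into
classes of a common size $f$ takes $\Omega(n^2/f)$ tests, and naming a member
of the smallest class, of size $\ell$, takes $\Omega(n^2/\ell)$. Both bounds
follow from one lemma, whose proof swaps two elements once. For classes of
equal size we obtain $n(n-f)/(2f)$, which is optimal up to an additive $n$.
We also shorten the proof that $O(k+\log\log n)$ parallel rounds suffice when
there are $k$ classes.
\end{abstract}

\section{Introduction}

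An instance of \emph{Equivalence Class Sorting} (ECS) is a set, $S$, of $n$
elements with a hidden partition into classes. A \emph{comparison} of two
elements returns ``equal'' if they share a class and ``not equal'' otherwise,
and the goal is to recover the partition. For example, picture a box of
unlabeled radios, each fixed to one channel, where the only available
experiment is to check whether two radios can hear each other. The problem
also arises in fault diagnosis, in secret-handshake protocols, and in grouping
graphs by isomorphism~\cite{DGJ}.

Throughout, $k$ denotes the number of classes and $\ell$ the size of a smallest
class. Algorithms are deterministic, and we measure their worst-case cost in
two ways:
\begin{itemize}
\item
\emph{Comparisons}. We count the total number of tests made.
\item
\emph{Rounds}. In Valiant's model~\cite{Valiant} with $n$ processors, a round
consists of up to $n$ simultaneous tests, and all other computation is free.
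The \emph{concurrent-read} (CR) version lets the tests of a round share
elements, while the \emph{exclusive-read} (ER) version does not.
\end{itemize}

\subsection{Related Prior Work}

Jayapaul {\it et al.}~\cite{JMRS} solve ECS with $O(n^2/\ell)$ comparisons.
They prove lower bounds of $\Omega(n^2/\ell^2)$ and, when all classes have size
$f$, of $\Omega(n^2/f^2)$.\footnote{We quote these results from~\cite{DGJ}.
We have not been able to consult the later journal article~\cite{JMRS2}.}
Devanny, Goodrich, and Jetviroj~\cite{DGJ} close both gaps, and theirs is the
only earlier proof of the tight bounds that we know. Their adversary maintains
a weighted equitable coloring, repairs it by swaps as comparisons arrive, marks
elements whose degree passes a threshold, and marks colors for which a repair
fails. Comparisons are then charged to the two kinds of marks. A modified
adversary, which also protects a special color, handles the smallest class.

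The closest argument to ours is that of Liu and Mukherjee~\cite{LM}, who show
that $(k-1)n-\binom k2$ comparisons are needed when only $k$ is prescribed.
Their adversary says ``equal'' only when forced to. They then count edges
between each pair of classes, following the bound of Truszczy\'nski and of Xu
for uniquely colorable graphs (see~\cite[Theorem~2.2]{LM}). We borrow both
ideas. Their result does not give the bounds of~\cite{DGJ}, however, since
neither their adversary nor their recoloring step controls the class sizes.
For $f=2$, ECS is the search for a hidden perfect matching by edge tests
(see~\cite{Aigner} for problems of this kind), and our swap becomes the
classical four-cycle argument for graphs with a unique perfect matching.

On the algorithmic side, Devanny {\it et al.} solve the CR version in
$O(k+\log\log n)$ rounds when $k$ is known. This also follows from the later
algorithm of Black, Mazumdar, and Saha~\cite{BMS}, which makes $O(nk)$
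comparisons in $O(\log\log n)$ batches. Chakrabarty, Dudeja, and
Saulpic~\cite{CDS} study the effects of randomization and of not knowing $k$.

\subsection{Our Results}

The paper~\cite{DGJ} has several theorems. We take its main result to be the
pair of lower bounds, Theorems~5 and~6 there, which settle the questions
of~\cite{JMRS}. We also treat its leading algorithmic result, Theorem~1 there.
We prove the following from first principles:
\begin{enumerate}
\item
Given $k$, at most $5k+\lceil\log_2\log_2 n\rceil$ CR rounds suffice with $n$
processors (Theorem~\ref{thm:cr}).
\item
Sorting into classes of size $f$ takes at least $n(n-f)/(2f)$ comparisons
(Theorem~\ref{thm:equal}). The count in~\cite{DGJ} gives $n^2/(64f)$.
\item
Naming a member of the smallest class, and hence sorting, takes
$\Omega(n^2/\ell)$ comparisons (Theorem~\ref{thm:small}).
\end{enumerate}
The lower bounds hold even if the algorithm is told $f$ or $\ell$, except at
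the extreme values where this gives away the answer.

The first item only streamlines a known method. Our contribution is the proof
of the other two. Swapping two elements is already the basic move
in~\cite{DGJ}, but we make it just once, in the analysis, after the algorithm
has stopped. This removes the marks, the thresholds, the repairs, and the
charging argument, and it lets the same adversary serve for both bounds.

\section{A Parallel Algorithm}

In this section we assume, as in~\cite{DGJ}, that $k$ is known. We use the
rapidly growing blocks of~\cite{Valiant,DGJ}, with sizes chosen so that one
loop replaces the two phases of~\cite{DGJ}. Let
\[
s_i=k\,2^{2^i+i},
\]
so that $s_{i-1}$ divides $s_i$. List the elements in a fixed order and call
them all \emph{active}. Stage $i=0,1,\ldots$ is as follows:
\begin{enumerate}
\item
Cut the list of all $n$ elements into consecutive blocks of length $s_i$, the
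last possibly shorter. Compare all pairs of active elements within each block.
\item
In each block, keep one active element from each class present, and attach the
other active elements of that class to it. Stop if $s_i\ge n$.
\end{enumerate}
At the end, each class has one active element, and following the attachments
gives the partition.

\begin{theorem}\label{thm:cr}
For $n\ge2$, this algorithm solves the CR version of ECS with $n$ processors in
at most $5k+\lceil\log_2\log_2 n\rceil$ rounds.
\end{theorem}
\begin{proof}
Since $s_0=2k$, stage $0$ makes at most $nk$ comparisons, which fit in $k$
rounds. If stage $i\ge1$ is reached, then $s_{i-1}<n$, and each block of the
previous stage holds at most $k$ active elements. So there are at most
$2nk/s_{i-1}$ active elements in all, and at most $ks_i/s_{i-1}$ in each new
block. The stage therefore makes at most
\[
\frac12\cdot\frac{2nk}{s_{i-1}}\cdot\frac{ks_i}{s_{i-1}}=\frac{4nk}{2^i}
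\]
comparisons, which fit in at most $4k/2^i+1$ rounds. Summing over
$1\le i\le\lceil\log_2\log_2 n\rceil$, by which point $s_i\ge n$, gives the
bound.
\end{proof}

\section{Lower Bounds}

We view an algorithm of cost $q$ as a decision tree of depth at most $q$ that
is correct on all inputs with the given value of $f$ or $\ell$. If it receives
answers that fit no such input, we let it stop with an arbitrary output.

Our adversary fixes a list of class sizes with sum $n$. A \emph{candidate} is a
partition of $S$ that has these sizes and agrees with all answers given so far.
Asked to compare $x$ and $y$, the adversary applies the rule used
in~\cite{LM}:
\begin{itemize}
\item
If some candidate separates $x$ from $y$, answer ``not equal.'' Otherwise,
answer ``equal.''
\end{itemize}
At least one candidate always remains. Moreover, an ``equal'' answer never
eliminates a candidate, so we have the following property:
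\begin{itemize}
\item[$(*)$]
A partition with the prescribed sizes is a candidate as long as it separates
every pair that was answered ``not equal.''
\end{itemize}

\begin{lemma}\label{lem:swap}
Let $P$ be a candidate, and fix $m$ of its classes, all of size $s$. If fewer
than $s\binom m2$ comparisons have been made, then two of these classes, $A$
and $B$, contain elements $a\in A$ and $b\in B$, neither of which has been
compared with any element of $A\cup B$.
\end{lemma}
\begin{proof}
Some two of the $m$ classes, $A$ and $B$, have had fewer than $s$ comparisons
between them. Hence some $a\in A$ has been compared with nothing in $B$, and
some $b\in B$ with nothing in $A$. Swap $a$ and $b$ to obtain a partition $P'$.
The sizes are unchanged, and the pairs that the swap brings together were never
compared, so $P'$ is a candidate by~$(*)$.

Any other element of $A$ shares a class with $a$ in $P$ but not in $P'$. Both
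partitions agree with every answer, so that element was never compared with
$a$. Likewise, $b$ was compared with nothing in $B$.
\end{proof}

Thus we may move $a$ into $B$, move $b$ into $A$, or do both, without
contradicting any answer. Doing both gives the first lower bound.

\begin{theorem}\label{thm:equal}
Let $f$ divide $n$, with $2\le f\le n/2$. An algorithm that sorts every input
whose classes all have size $f$ makes at least
\[
f\binom{n/f}{2}=\frac{n(n-f)}{2f}\ge\frac{n^2}{4f}
\]
comparisons in the worst case.
\end{theorem}
\begin{proof}
Run the adversary with $n/f$ classes of size $f$. If the algorithm stops after
fewer comparisons, apply Lemma~\ref{lem:swap} to any candidate. Swapping $a$
and $b$ gives another candidate, which is a different partition because
$f\ge2$. The output is wrong for one of the two.
\end{proof}

Making the two moves separately gives the second lower bound.

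\begin{theorem}\label{thm:small}
Let $1\le\ell<n/2$. An algorithm that names a member of a smallest class, on
every input whose smallest class has size $\ell$, makes at least
$n^2/(48\ell)$ comparisons in the worst case.
\end{theorem}
\begin{proof}
Let $q$ be the cost of the algorithm, and put $s=\ell+1\le2\ell$.

Suppose first that $n\ge6s$. Run the adversary with $m=\lfloor n/s\rfloor-1$
classes of size $s$ and one further class, of size $n-ms\ge s$. If
$q<s\binom m2$, apply Lemma~\ref{lem:swap} to any candidate once the algorithm
has stopped. Moving $a$ into $B$ makes $A\setminus\{a\}$ the unique smallest
class. Moving $b$ into $A$ instead makes $B\setminus\{b\}$ the unique smallest
class. Both inputs agree with every answer, and their smallest classes are
disjoint sets of size $\ell$, so the output is wrong for one of them. Hence
\[
q\ \ge\ s\binom m2\ \ge\ \frac s2\Bigl(\frac ns-2\Bigr)\Bigl(\frac ns-3\Bigr)
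\ \ge\ \frac s2\cdot\frac{2n}{3s}\cdot\frac{n}{2s}\ \ge\ \frac{n^2}{12\ell}.
\]

If $n<6s$, a linear bound is enough, and we simply answer ``equal'' every time.
If $2q<n-\ell$, then the output and all compared elements fit in one class of
size $n-\ell>\ell$. Letting the other $\ell$ elements form a second class makes
the output wrong. So $q\ge(n-\ell)/2>n/4>n^2/(48\ell)$, since $n<12\ell$.
\end{proof}

The only parameter values left are $f\in\{1,n\}$ and $\ell\in\{n/2,n\}$. An
algorithm that is promised such a value needs no comparisons, so here the
bounds concern algorithms that are correct on all inputs, and they are
immediate. If $f=1$, every pair must be compared, since an untested pair could
form a class. If $f=n$, the comparisons must connect $S$, which takes $n-1$ of
them. If $\ell\in\{n/2,n\}$ and $n\ge6$, every element other than the output
must be tested, since it could otherwise be split off as the unique smallest
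class. This takes at least $(n-1)/2$ comparisons.

Finally, Theorem~\ref{thm:equal} is nearly exact. When $j\ge2$ classes of size
$f$ remain, compare one remaining element with all but one of the others. This
identifies its class, since the untested element is settled by counting.
Removing that class and repeating uses
\[
\sum_{j=2}^{k}(jf-2)=f\binom k2+(f-2)(k-1)
\]
comparisons, where $k=n/f$. This exceeds the lower bound by less than $n$, and
matches it when $f=2$.

\section{Conclusion}

We have derived both lower bounds of Devanny, Goodrich, and Jetviroj from one
swap between two classes that have seldom been compared, and we have reduced
their CR algorithm to a single loop. Our argument does not answer the following
questions:
\begin{itemize}
\item
What is the exact cost of sorting $k$ classes of a known size $f\ge3$? The
bounds above differ by $(f-2)(k-1)$.
\item
Is there an equally short argument for randomized algorithms? Our adversary
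adapts to the comparisons made, so it does not supply a fixed hard
distribution.
\end{itemize}

\end{document}
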